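# Derivation of linearized Euler equations from noiseless anharmonic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linearized Euler equations are obtained from Newton's equations for a chain of anharmonic oscillators. The temperature and the anharmonicity are fixed, and neither noise nor an ergodic hypothesis is used. The chain has free ends, it moves in $\mathbb R^d$ with $d\ge2$, and neighbors interact through a central potential. We show that the conservation of angular momentum forces stretch and momentum to follow the wave equation, with the sound speed given by thermodynamics. This covers the Fermi–Pasta–Ulam–Tsingou $\beta$-chain with vector displacements and equal masses. If the masses are i.i.d., with a finite mean and a sufficiently heavy tail, the energy profile is frozen as well, and the whole Euler system holds. We treat both equilibrium fluctuations and small macroscopic perturbations of equilibrium.

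## 1 Introduction and results

The propagation of sound is the most elementary prediction of hydrodynamics. Small disturbances of a system in thermal equilibrium should follow the *linearized Euler equations*, with coefficients computed from the Gibbs state. Deriving this from a Hamiltonian dynamics is a long-standing problem, see [17, Part I, Ch. 7], and [18] for anharmonic chains. One has to show that, on the hyperbolic scale, each current can be replaced by a linear combination of the conserved fields. This replacement is known as the *Boltzmann–Gibbs principle* [6].

The standard approach is to classify all extensive conserved quantities, and it has been carried out after adding a conservative noise [14, 5]. In this way, Olla and Xu [15] obtained the linearized Euler equations for the equilibrium fluctuations of an anharmonic chain, and Xu and Zhao [21] treated small perturbations of equilibrium. The deterministic case is stated as an open problem in [15].

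Without noise, results are available for integrable systems: hard rods [4], the disordered harmonic chain [2] and, recently, the Toda lattice [1]. There are also results for gases in a limit of vanishing density [3]. Doyon [10] proved an abstract form of the linearized Euler equations for one-dimensional systems, posed on a space of conserved quantities that is not identified. We know of no published derivation of a closed equation for a general anharmonic chain at fixed temperature.

In this paper we close the equations for a large class of such chains, without classifying their conserved quantities. The closest earlier work is that of Bernardin, Huveneers and Olla [2], who showed that Euler equations can hold without ergodicity. Their proof uses the linearity of the dynamics for the mechanical fields, and Anderson localization for the thermal energy. Neither is available here. We use rotation invariance for the former and heavy particles for the latter.

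**Model.** We consider $n$ particles with positions $q_x\in\mathbb R^d$, momenta $p_x\in\mathbb R^d$ and Hamiltonian
$$
\sum_{x=1}^n\frac{|p_x|^2}{2m_x}+\sum_{x=1}^{n-1}V(r_x),\qquad r_x=q_{x+1}-q_x .
$$
The potential satisfies a mild growth condition and need not be convex. The masses $m_x\ge1$ are i.i.d. with finite mean $\bar m$, and they may all be equal. Two hypotheses will be used, separately or together.

- **(I)** *Isotropy:* $d\ge2$, and $V(r)$ depends only on $|r|$.
- **(M)** *Heavy masses:* $\mathbb E\big[m_1^2/(1+\log m_1)\big]=\infty$.

For example, (I) holds for $V(r)=|r|^2/2+|r|^4/4$ and for the bead-spring polymer $V(r)=(|r|^2-1)^2$. Hypothesis (M) holds for the Pareto laws $\mathbb P(m_1>u)=u^{-\alpha}$ with $1<\alpha\le2$.

**Initial states.** We fix a temperature $T=1/\beta>0$. The chain starts either from the Gibbs state or from a perturbation of it of amplitude $a_n$, with $n^{-1/2}\ll a_n\ll1$. In the second case we only require a bound on the relative entropy and the existence of initial profiles. The amplitude may vanish arbitrarily slowly. Since the ends are free, the equilibrium tension is zero.

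**Outline of the results.** Let $\langle\cdot\rangle$ be the Gibbs average and let $s=\langle|r_1|^2\rangle/d$. Under (I), a small tension $\tau$ produces a mean stretch $\beta s\tau$ to first order, so the elastic modulus is $\kappa=T/s$. The linearized Euler equations for the stretch, momentum and energy profiles on $[0,1]$ read
$$
\partial_t\mathfrak r=\frac1{\bar m}\partial_y\mathfrak p,\qquad
\partial_t\mathfrak p=\kappa\,\partial_y\mathfrak r,\qquad
\partial_t\mathfrak e=0,\qquad \mathfrak r(0,t)=\mathfrak r(1,t)=0. \tag{1.1}
$$
The sound speed is $c=\sqrt{\kappa/\bar m}$.

Theorem 2.1 states that the equilibrium fluctuations obey the first two equations under (I), and the third one under (M). Theorem 3.1 gives the corresponding law of large numbers out of equilibrium, with an extra growth condition on $V$ for the energy. All results hold almost surely with respect to the masses.

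One consequence concerns the end-to-end vector $D_n=q_n-q_1$. Under (I),
$$
\lim_{n\to\infty}\frac{\langle D_n(nt)\cdot D_n(0)\rangle}{\langle|D_n|^2\rangle}
=\frac8{\pi^2}\sum_{k\ge1\text{ odd}}\frac{\cos(\pi kct)}{k^2}. \tag{1.2}
$$
The limit is an undamped triangular wave of period $2/c$, however nonlinear the springs are. Slowly damped oscillations were observed numerically by Deutsch [8, 9] for ideal polymers in a vacuum.

Our results have the following limits. The wave equation is not proved for scalar displacements or at nonzero tension, and the nonlinear Euler equations are not addressed. The energy equation is not proved for equal masses. Some hypothesis is needed there, since that equation fails for the ordered harmonic chain [2], but we do not expect (M) to be necessary.

**Remarks on the proofs.** We write each current as its Euler value, plus a time derivative, plus a remainder of small variance. This is the form of the decompositions in Varadhan's non-gradient method [20, 13], and the variance is measured as in [17]. Our decompositions are explicit, and all the estimates on them are static.

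For the stress, we multiply the angular momentum of a particle, taken about the average position of its next $\ell$ neighbors, by the stretch of the surrounding segment. The time derivative of this product is cubic. One of its terms vanishes because the forces are central. The remaining terms have a linear part proportional to $\nabla V(r)-\kappa r$, up to a small error. Their cubic part is not small, but it is almost orthogonal between different scales $\ell$, and averaging over scales removes it. Pairing one conservation law with the primitive of another is the idea behind the div-curl lemma [19]. Products of conserved quantities were used in [16, 11] to bound transport coefficients from below.

For the energy, a particle of mass $m$ acts as a bottleneck. Up to a time derivative, the current through it has variance at most of order $m^{-2}\log m$. We then add up these bottlenecks like resistances in series. The use of rare bottlenecks to bound transport in Hamiltonian chains is due to De Roeck, Huveneers and Olla [7], whose bottlenecks are harmonic stretches.

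**Plan of the paper.** Section 2 treats the chain in equilibrium and contains the two main constructions. In Section 3 they are transferred to perturbed initial states by means of the entropy inequality, used as in [12].

## 2 Equilibrium case

### 2.1 Model and result

Throughout, $d\ge1$, and $V\in C^2(\mathbb R^d)$ is nonnegative and satisfies
$$
|r|+|\nabla V(r)|\le C\,(1+V(r)). \tag{2.1}
$$
The masses $(m_x)_{x\in\mathbb Z}$ are i.i.d. under $\mathbb P$, with $m_x\ge1$ and $\bar m=\mathbb E\,m_x<\infty$. By the law of large numbers, almost surely,
$$
\max_{1\le x\le n}m_x=o(n),\qquad \frac1n\sum_{x=1}^nf(x/n)\,m_x\to\bar m\int_0^1f\quad\text{for all }f\in C^0([0,1]). \tag{2.2}
$$

We set
$$
v_x=\frac{p_x}{m_x},\qquad F_x=\nabla V(r_x),\qquad e_x=\frac{|p_x|^2}{2m_x}+V(r_x),\qquad w_x=F_{x-1}\cdot v_x .
$$
In the finite chain we use the conventions $r_n=0$, $F_0=F_n=0$ and $w_{n+1}=0$. The equations of motion give
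$$
\dot r_x=v_{x+1}-v_x\quad(x<n),\qquad \dot p_x=F_x-F_{x-1},\qquad \dot e_x=w_{x+1}-w_x . \tag{2.3}
$$
The energy $H_n=\sum_{x=1}^ne_x$ is conserved and has compact level sets, so the flow is global.

The flow preserves the Gibbs measure $\mu_n\propto e^{-\beta H_n}dr\,dp$, which is a product measure. By (2.1), $e_x$ has an exponential moment, and its law does not depend on the masses. Integration by parts gives, for $1\le x<n$,
$$
\langle F_x\rangle=0,\qquad \langle F_x\otimes r_x\rangle=\langle v_x\otimes p_x\rangle=T\,\mathrm{Id}. \tag{2.4}
$$
Under (I), we also have $\langle r_x\rangle=0$ and $\langle r_x\otimes r_x\rangle=s\,\mathrm{Id}$, and $F_x$ is parallel to $r_x$. We write $\tilde e_x=e_x-\langle e_x\rangle$ and $\vartheta=\langle\tilde e_1^2\rangle$.

For an integer $k\ge0$, the microscopic and macroscopic sound modes are
$$
Z_k(t)=\sum_{x=1}^n\Big(\bar mc\,\sin\frac{\pi kx}n\;r_x(nt)+i\cos\frac{\pi kx}n\;p_x(nt)\Big),
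$$
$$
\mathfrak Z_k(t)=\int_0^1\Big(\bar mc\,\sin(\pi ky)\,\mathfrak r(y,t)+i\cos(\pi ky)\,\mathfrak p(y,t)\Big)dy .
$$
The solution of (1.1) is given by $\mathfrak Z_k(t)=e^{i\pi kct}\mathfrak Z_k(0)$ and $\mathfrak e(\cdot,t)=\mathfrak e(\cdot,0)$. We take these formulas as its definition when the initial data are in $L^2$ or are white noises.

**Theorem 2.1.** *Let the chain start from $\mu_n$. For almost every realization of the masses, the following holds for all $t_0>0$, as $n\to\infty$.*

*(i) Under (I), for every $k\ge0$,*
$$
\frac1n\Big\langle\sup_{0\le t\le t_0}\big|Z_k(t)-e^{i\pi kct}Z_k(0)\big|^2\Big\rangle\to0 .
$$

*(ii) Under (M), for every $f\in C^2([0,1])$,*
$$
\frac1n\Big\langle\sup_{0\le t\le t_0}\Big|\sum_{x=1}^nf(x/n)\big(e_x(nt)-e_x(0)\big)\Big|^2\Big\rangle\to0 .
$$

*(iii) Under (I) and (M), consider the fields $n^{-1/2}\sum_xf(x/n)z_x(nt)$, with $z=r,p,\tilde e$, $f\in C^0([0,1])$ and $t\ge0$. Their finite-dimensional distributions converge to those of the solution of (1.1) started from independent white noises, with variances $s$, $\bar mT$ and $\vartheta$ per component. Under (I) alone, the same holds for the fields $r$ and $p$.*

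Part (ii) requires no symmetry and includes scalar chains.

### 2.2 Negligible currents

Given the masses, extend the Gibbs measure to a product measure on $(r_x,p_x)_{x\in\mathbb Z}$. Let $\tau_x$ be the shift, acting on the masses as well. A function is *local* if it depends on finitely many of the triples $(m_x,r_x,p_x)$.

Let $\mathcal A$ be the space of local functions $G$, scalar or vector valued, such that $\mathbb E\langle|G|^2\rangle<\infty$ and $\langle G\rangle=0$ for all values of the masses. On $\mathcal A$ we define
$$
\langle\!\langle G,G'\rangle\!\rangle=\sum_{x\in\mathbb Z}\mathbb E\langle G\cdot\tau_xG'\rangle,\qquad
\|G\|^2=\langle\!\langle G,G\rangle\!\rangle=\lim_{N\to\infty}\frac1N\,\mathbb E\Big\langle\Big|\sum_{x=1}^N\tau_xG\Big|^2\Big\rangle . \tag{2.5}
$$
Then $\|\cdot\|$ is a seminorm. We write $G\equiv G'$ if $\|G-G'\|=0$. In particular, $\tau_xG\equiv G$. If $G$ depends on the variables $(r_x,p_x)$ of at most $N$ consecutive sites, then
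$$
\|G\|^2\le2N\,\mathbb E\langle|G|^2\rangle. \tag{2.6}
$$

The Liouville operator acts on local functions by
$$
L=\sum_x\big((v_{x+1}-v_x)\cdot\nabla_{r_x}+(F_x-F_{x-1})\cdot\nabla_{p_x}\big).
$$
A *corrector* is a local function $W$ such that:

- $W$ is a polynomial in the variables $r_x$, $p_x$, $V(r_x)$, with coefficients depending measurably on the masses;
- $\mathbb E\langle|LW|^2\rangle<\infty$.

Integration by parts gives $\langle LW\rangle=0$, so $LW\in\mathcal A$. We call $G\in\mathcal A$ *negligible* if $\inf_W\|G-LW\|=0$, where $W$ runs over correctors. Negligible functions form a vector space, which is closed in $\mathcal A$ for the seminorm.

We will show that the following three currents are negligible:
$$
u_0=v_0-\frac{p_0}{\bar m},\qquad \sigma_0=F_0-\kappa r_0\quad\text{under (I)},\qquad w_0\quad\text{under (M)}. \tag{2.7}
$$
Let us first see that this implies the Boltzmann–Gibbs principle.

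**Lemma 2.2.** *If $G$ is negligible and $\varepsilon>0$, there is a bounded local function $W$, of class $C^1$ in $(r,p)$ with bounded gradient, such that $LW\in\mathcal A$ and $\|G-LW\|<\varepsilon$.*

*Proof.* Start from a corrector $W$ with $\|G-LW\|<\varepsilon$. Multiply it by the indicator that its coefficients, and the masses at the sites it involves, are bounded by $A$. This indicator commutes with $L$. Hence the change in $LW$ tends to zero in $L^2$ as $A\to\infty$.

Next fix $A$, and multiply by $\chi(\,\cdot\,/A')$. Here $\chi$ is a smooth compactly supported function of the variables $(r_x,p_x)$ involved, equal to $1$ near the origin. We have
$$
|L(\chi W)-\chi LW|\le \frac C{A'}\,|W|\sum_x(|v_x|+|F_x|),
$$
with a finite sum. So the change in $LW$ tends to zero in $L^2$ as $A'\to\infty$. The range is fixed throughout, and (2.6) concludes the proof. ∎

Given $N$, consider the blocks $B_j=\{jN+1,\dots,jN+N\}$ with $1\le j\le n/N-2$. They cover all but at most $3N$ sites of the chain.

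**Lemma 2.3.** *Let $R\in\mathcal A$ with $\|R\|<\varepsilon$, and let $N$ be large enough. For $f\in C^0([0,1])$, set $X_j=\sum_{x\in B_j}f(x/n)\,\tau_xR$. The $X_j$ with even $j$ are independent under $\mu_n$, and so are those with odd $j$. Almost surely, for all $f$,*
$$
\limsup_{n\to\infty}\frac1n\sum_j\langle|X_j|^2\rangle\le\varepsilon^2\|f\|_\infty^2 .
$$

*Proof.* Independence holds as soon as $N$ exceeds the range of $R$. By the uniform continuity of $f$,
$$
\langle|X_j|^2\rangle^{1/2}\le\|f\|_\infty\Big\langle\Big|\sum_{x\in B_j}\tau_xR\Big|^2\Big\rangle^{1/2}+o(1)\sum_{x\in B_j}\langle|\tau_xR|^2\rangle^{1/2},
$$
uniformly in $j$. By the ergodic theorem for the masses, the upper limit in the statement is at most $\|f\|_\infty^2N^{-1}\mathbb E\langle|\sum_{x=1}^N\tau_xR|^2\rangle$. For large $N$, the claim follows from (2.5). ∎

Let $G_x$ stand for $u_x$, $\sigma_x$ or $w_x$ in the finite chain, and set
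$$
I_n(G,f)=\sup_{0\le t\le t_0}\Big|\int_0^t\sum_{x=1}^nf(x/n)\,G_x(nt')\,dt'\Big| .
$$

**Proposition 2.4.** *If the corresponding function in (2.7) is negligible, then almost surely $\langle I_n(G,f)^2\rangle=o(n)$, for all $f\in C^0([0,1])$ and $t_0>0$.*

*Proof.* Take $W$ from Lemma 2.2 and apply Lemma 2.3 to $R=G-LW$. If $N$ is large and $x$ belongs to a block, then $\tau_xW$ does not involve the ends of the chain, and its time derivative is $\tau_xLW$. Therefore
$$
I_n(G,f)\le2\|f\|_\infty\|W\|_\infty+\int_0^{t_0}\Big(\Big|\sum_jX_j\Big|+|X^\partial|\Big)(nt')\,dt', \tag{2.8}
$$
where $X^\partial$ is a sum of at most $3N$ terms $f(x/n)G_x$.

We have $\langle|\sum_jX_j|^2\rangle\le2\sum_j\langle|X_j|^2\rangle$. Moreover $\langle|G_x|^2\rangle\le Cm_x$, so that $\langle|X^\partial|^2\rangle=o(n)$ by (2.2). By the invariance of $\mu_n$,
$$
\limsup_{n\to\infty}\frac1n\langle I_n(G,f)^2\rangle\le2t_0^2\varepsilon^2\|f\|_\infty^2 .
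$$
It remains to let $\varepsilon\to0$ along a sequence. ∎

### 2.3 Evolution of $r$ and $p$

We assume (I) in this subsection. For $\xi,\eta,\zeta\in\mathbb R^d$, let
$$
[\xi,\eta,\zeta]=(\xi\cdot\eta)\,\zeta-(\xi\cdot\zeta)\,\eta .
$$
This is the contraction of $\xi$ with $\eta\wedge\zeta$. It is trilinear, and it vanishes when $\eta$ and $\zeta$ are parallel.

A *cubic sum at scale $\ell$* is a function
$$
S=\sum_{y,z}K(y,z)\,[\xi_y,\eta_z,\zeta_0],
$$
where $(\xi,\eta,\zeta)$ is one of the triples $(v,r,p)$, $(r,v,p)$, $(r,r,F)$. The kernel $K$ is deterministic, supported in $[-\ell,\ell]^2$ and bounded by $1/\ell$.

For the pairs that occur, $\langle\xi_0\otimes\eta_0\rangle=\gamma_{\xi\eta}\,\mathrm{Id}$, where $\gamma$ is symmetric and
$$
\gamma_{rr}=s,\qquad \gamma_{rF}=\gamma_{vp}=T,\qquad\gamma_{rv}=\gamma_{rp}=0 .
$$
These constants do not depend on the masses. Let $S^{\rm cub}$ be the part of $S$ in which $y$, $z$ and $0$ are distinct, and let
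$$
S^{\rm lin}=(d-1)\Big(\gamma_{\xi\eta}\sum_{z\ne0}K(z,z)\;\zeta_0-\gamma_{\xi\zeta}\sum_{z\ne0}K(0,z)\;\eta_0\Big). \tag{2.9}
$$

**Lemma 2.5.** *If $S$ and $S'$ are cubic sums at scales $\ell\le\ell'$, then*
$$
\|S-S^{\rm lin}-S^{\rm cub}\|\le C\ell^{-1/2},\qquad \big|\langle\!\langle S^{\rm cub},S'^{\,\rm cub}\rangle\!\rangle\big|\le C\,\ell/\ell' .
$$

*Proof.* Each term $[\xi_y,\eta_z,\zeta_0]$ is odd under $(r,p)\mapsto-(r,p)$, so it has mean zero. It contains $p$ at most once. Since $m_x\ge1$ and $\bar m<\infty$, its second moment under $\mathbb E\langle\cdot\rangle$ is bounded, also when some indices coincide.

Call a function *pure on* $A\subset\mathbb Z$ if, given the masses, it depends only on $(r_x,p_x)_{x\in A}$ and its average over $(r_x,p_x)$ vanishes for each $x\in A$. Functions that are pure on different sets are orthogonal.

A term of $S^{\rm cub}$ is pure on $\{0,y,z\}$. Given $(y,z)$, at most six triples $(x,y',z')$ satisfy $\{x,x+y',x+z'\}=\{0,y,z\}$. Thus
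$$
\big|\langle\!\langle S^{\rm cub},S'^{\,\rm cub}\rangle\!\rangle\big|\le\frac{C(2\ell+1)^2}{\ell\ell'},
$$
which gives the second bound.

We turn to the terms with coinciding indices. The term $y=z=0$ has seminorm $O(1/\ell)$. For $z\neq0$, the three functions
$$
[\xi_z,\eta_z,\zeta_0]-(d-1)\gamma_{\xi\eta}\,\zeta_0,\qquad
[\xi_0,\eta_z,\zeta_0]+(d-1)\gamma_{\xi\zeta}\,\eta_z,\qquad
[\xi_z,\eta_0,\zeta_0]
$$
are pure on $\{0,z\}$. The set $\{0,z'\}$ is a translate of $\{0,z\}$ only if $z'=\pm z$. Hence the sum of any of these functions over $0<|z|\le\ell$, with coefficients bounded by $1/\ell$, has squared seminorm $O(1/\ell)$. Since $\eta_z\equiv\eta_0$, the linear terms that we removed add up to (2.9). ∎

*Proof of Theorem 2.1 (i).* We show that $u_0$ and $\sigma_0$ are negligible, and then apply Proposition 2.4.

**Step 1: The velocity.** Let $M_\ell=\ell^{-1}\sum_{x=1}^\ell m_x$, and let $v^*=\sum_{x=1}^\ell p_x/(\ell M_\ell)$ be the velocity of the center of mass of these $\ell$ particles. Then
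$$
u_0\equiv\frac1\ell\sum_{x=1}^\ell\Big(1-\frac{m_x}{\bar m}\Big)(v_x-v^*)+\Big(1-\frac{M_\ell}{\bar m}\Big)v^* .
$$
Each $v_x-v^*$ is a convex combination of the functions $v_x-v_y=L(q_x-q_y)$, and $q_x-q_y$ is, up to sign, a sum of stretches. So the first term is $LW$ for a corrector $W$. Since $\langle|v^*|^2\rangle=dT/(\ell M_\ell)$, the bound (2.6) gives
$$
\|u_0-LW\|^2\le2dT\;\mathbb E\Big[\frac{(1-M_\ell/\bar m)^2}{M_\ell}\Big]=2dT\Big(\mathbb E\Big[\frac1{M_\ell}\Big]-\frac1{\bar m}\Big).
$$
This tends to zero as $\ell\to\infty$, by bounded convergence. Thus $u_0$ is negligible.

**Step 2: A corrector built from the angular momentum.** Fix an integer $\ell\ge2$. Let $\phi(y)=(1-|y|/\ell)_+$ and $\psi(y)=\phi(y-1)-\phi(y)$. Thus $\psi=1/\ell$ on $[1,\ell]$, $\psi=-1/\ell$ on $[1-\ell,0]$, and $\psi=0$ elsewhere. Define
$$
Y_x=\sum_y\phi(y)\,r_{x+y},\qquad Q_x=q_x-\frac1\ell\sum_{z=1}^\ell q_{x+z}=-\sum_{z\ge0}\phi(z)\,r_{x+z}.
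$$
With $\bar r=\ell^{-1}\sum_{z=1}^\ell r_z$ and $\bar v=\ell^{-1}\sum_{z=1}^\ell v_z$, we have
$$
LY_0=\sum_y\psi(y)v_y,\qquad Y_1-Y_0=\sum_y\psi(y)r_y,\qquad LQ_0=v_0-\bar v,\qquad Q_1-Q_0=r_0-\bar r .
$$
Our corrector is
$$
W_\ell=[Y_0,Q_0,p_0].
$$
Since $v_0$ is parallel to $p_0$,
$$
LW_\ell=[LY_0,Q_0,p_0]-[Y_0,\bar v,p_0]+[Y_0,Q_0,F_0]-[Y_0,Q_0,F_{-1}].
$$
We shift the last term by one site, $[Y_0,Q_0,F_{-1}]\equiv[Y_1,Q_1,F_0]$, and write
$$
[Y_0,Q_0,F_0]-[Y_1,Q_1,F_0]=-[Y_1-Y_0,Q_1,F_0]-[Y_0,r_0,F_0]+[Y_0,\bar r,F_0].
$$
The middle term vanishes because the force is central. This is the key cancellation: that term is the only one without a factor $1/\ell$. We are left with
$$
LW_\ell\equiv[LY_0,Q_0,p_0]-[Y_0,\bar v,p_0]-[Y_1-Y_0,Q_1,F_0]+[Y_0,\bar r,F_0]. \tag{2.10}
$$

**Step 3: The linear part.** The four terms of (2.10), taken with their signs, are cubic sums at scale $\ell$. We compute their linear parts from (2.9), using $\psi(0)=-1/\ell$, $\phi(0)=1$ and $\sum_{z\ge1}\phi(z)=(\ell-1)/2$.

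| Term | $(\xi,\eta,\zeta)$ | $K(y,z)$ | $S^{\rm lin}/(d-1)$ |
|---|---|---|---|
| 1 | $(v,r,p)$ | $-\psi(y)\phi(z)\mathbf 1_{z\ge0}$ | $-\frac{\ell-1}{2\ell}\,Tr_0$ |
| 2 | $(r,v,p)$ | $-\ell^{-1}\phi(y)\mathbf 1_{1\le z\le\ell}$ | $0$ |
| 3 | $(r,r,F)$ | $\psi(y)\phi(z-1)\mathbf 1_{z\ge1}$ | $\frac{\ell+1}{2\ell}\,(sF_0+Tr_0)$ |
| 4 | $(r,r,F)$ | $\ell^{-1}\phi(y)\mathbf 1_{1\le z\le\ell}$ | $\frac{\ell-1}{2\ell}\,sF_0-Tr_0$ |

The last column adds up to
$$
sF_0-Tr_0+\frac T\ell\,r_0=s\,\sigma_0+\frac T\ell\,r_0 .
$$
Let $R_\ell$ be the sum of the four cubic parts. Lemma 2.5 gives
$$
\big\|LW_\ell-(d-1)s\,\sigma_0-R_\ell\big\|\le C\ell^{-1/2},\qquad
\big|\langle\!\langle R_\ell,R_{\ell'}\rangle\!\rangle\big|\le C\,\ell/\ell'\quad(\ell\le\ell'). \tag{2.11}
$$

**Step 4: Averaging over scales.** Since $d\ge2$, we may set
$$
W^{(J)}=\frac1{(d-1)sJ}\sum_{j=1}^JW_{2^j}.
$$
By the second bound in (2.11),
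$$
\Big\|\frac1J\sum_{j=1}^JR_{2^j}\Big\|^2\le\frac C{J^2}\sum_{j,j'=1}^J2^{-|j-j'|}\le\frac{3C}J .
$$
Together with the first bound, this yields
$$
\|\sigma_0-LW^{(J)}\|^2\le C/J . \tag{2.12}
$$
Thus $\sigma_0$ is negligible.

**Step 5: Summing up.** We differentiate $Z_k$ using (2.3) and sum by parts. There are no boundary terms, since the sine vanishes at both ends and $F_0=F_n=0$. This gives
$$
\frac{dZ_k}{dt}=-\pi k\,\bar mc\sum_x\cos\frac{\pi kx}n\,v_x+i\pi k\sum_x\sin\frac{\pi kx}n\,F_x+O(\rho_n),
$$
where $\rho_n=n^{-1}\sum_x(|v_x|+|F_x|)$ and the right side is evaluated at time $nt$.

Insert $v_x=p_x/\bar m+u_x$ and $F_x=\bar mc^2r_x+\sigma_x$. With $\omega=\pi kc$, we get
$$
Z_k(t)=Z_k(0)+i\omega\int_0^tZ_k(t')\,dt'+\Delta(t),
$$
where $\Delta$ collects the time integrals of the terms in $u$, $\sigma$ and $\rho_n$. Solving this equation,
$$
Z_k(t)-e^{i\omega t}Z_k(0)=\Delta(t)+i\omega\int_0^te^{i\omega(t-t')}\Delta(t')\,dt' .
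$$
Consequently, with $C$ depending on $k$ and $t_0$,
$$
\sup_{0\le t\le t_0}\big|Z_k(t)-e^{i\omega t}Z_k(0)\big|\le C\Big(I_n\big(u,\cos(\pi k\,\cdot)\big)+I_n\big(\sigma,\sin(\pi k\,\cdot)\big)+\int_0^{t_0}\rho_n(nt')\,dt'\Big). \tag{2.13}
$$
Since $\langle\rho_n^2\rangle\le C$, the claim follows from Proposition 2.4. ∎

**Remark 2.6.** The proof gives a rate for the vanishing of the stress Drude weight. By (2.6), $\|W_\ell\|^2\le C\ell^3$, so that $\|W^{(J)}\|^2\le C8^J$. Use (2.12) with $J=\lfloor\log_8t\rfloor$, and integrate the term $LW^{(J)}$ in time as in Proposition 2.4. Almost surely, for $t\ge8$,
$$
\limsup_{n\to\infty}\frac1n\Big\langle\Big|\frac1t\int_0^t\sum_x\sigma_x(t')\,dt'\Big|^2\Big\rangle\le C\Big(\frac1J+\frac{8^J}{t^2}\Big)\le\frac {C'}{\log t}.
$$

### 2.4 Evolution of $e$

*Proof of Theorem 2.1 (ii).* We assume (M), and show that $w_0$ is negligible. Let $h(m)=m^2/(1+\log m)$, so that $\mathbb E\,h(m_0)=\infty$.

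**Step 1: One heavy particle.** Let $\ell=\lceil m_0\rceil$ and $\chi(t)=\min\{1,(2-t)_+\}$. Define a symmetric function on $\mathbb Z^2$ by $g(0,0)=0$ and
$$
g(x,y)=\frac{x+y}{2(|x|+|y|)}\;\chi\Big(\frac{|x|+|y|}\ell\Big).
$$
Its increments $D(x,y)=g(x+1,y)-g(x,y)$ vanish unless $|x|+|y|\le2\ell$. They satisfy
$$
D(-1,0)=D(0,0)=\frac12,\qquad |D(x,0)|\le\frac1{2\ell}\ \ (x\ne-1,0),\qquad |D(x,y)|\le\frac4{|x|+|y|}\ \ (y\ne0). \tag{2.14}
$$
The last bound follows from $|\partial_xg|\le2/(|x|+|y|)$, which holds for almost every real $x$.

Set
$$
U=\frac1{2m_0}\sum_{x,y}g(x,y)\,p_x\cdot p_y+\frac{|p_0|^2}{4m_0}.
$$
A summation by parts gives
$$
LU=-\frac1{m_0}\sum_{x,y}D(x,y)\,F_x\cdot p_y+\frac12(F_0-F_{-1})\cdot v_0 .
$$
The pairs $(x,y)=(-1,0)$ and $(0,0)$ contribute $-\frac12(F_{-1}+F_0)\cdot v_0$. Therefore
$$
w_0=\Gamma-LU,\qquad \Gamma=-\frac1{m_0}\sum_{(x,y)\ne(-1,0),(0,0)}D(x,y)\,F_x\cdot p_y . \tag{2.15}
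$$

Given the masses, the functions $F_x\cdot p_y$ are centered and orthogonal, by (2.4). Their variances are $Tm_y\langle|F_0|^2\rangle$. By (2.14),
$$
\langle\Gamma^2\rangle\le\frac C{m_0^2}\Big(1+\sum_{0<|y|\le2\ell}\frac{m_y}{|y|}\Big),
\qquad\text{hence}\qquad
\mathbb E\big[\langle\Gamma^2\rangle\,\big|\,m_0\big]\le\frac C{h(m_0)} . \tag{2.16}
$$
Notice that $\Gamma$ involves only the sites in $[-2\lceil m_0\rceil,2\lceil m_0\rceil]$.

**Step 2: Many heavy particles.** Since $\bar m<\infty$, we can fix $A_0$ such that
$$
8\,\mathbb E\big[\lceil m_0\rceil\,;\,m_0\ge A_0\big]\le\frac12 .
$$
Let $A_1>A_0$ be large. Call a site $x$ *heavy* if $A_0\le m_x\le A_1$. Call it *selected* if it is heavy and $|x-y|>4\lceil m_y\rceil$ for every other heavy site $y$. Conditionally on $m_0$, a heavy origin fails to be selected with probability at most
$$
\sum_{y\ne0}\mathbb P\big(m_y\ge A_0,\ 4\lceil m_y\rceil\ge|y|\big)\le\frac12 .
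$$

Let $\Sigma=\mathbb E[h(m_0)\,;\,A_0\le m_0\le A_1]$, and define the weight
$$
\lambda=\frac{h(m_0)\,\mathbf 1_{\{0\text{ selected}\}}}{\mathbb E[h(m_0)\,;\,0\text{ selected}]}.
$$
It is a bounded local function of the masses, with $\mathbb E\lambda=1$. Its denominator is at least $\Sigma/2$. Moreover, $\lambda U$ is a corrector and $\lambda\Gamma\in\mathcal A$.

If $0$ and $x\neq0$ are both selected, then $\Gamma$ and $\tau_x\Gamma$ involve disjoint sets of sites, and they are orthogonal. Only the term $x=0$ remains in (2.5). By (2.16),
$$
\|\lambda\Gamma\|^2=\mathbb E\big[\lambda^2\langle\Gamma^2\rangle\big]\le\frac4{\Sigma^2}\,C\Sigma=\frac{4C}\Sigma . \tag{2.17}
$$
By (M), this tends to zero as $A_1\to\infty$.

**Step 3: Moving the current to the selected sites.** We claim that $(1-\lambda)w_0$ is negligible for each $A_1$. Let $\bar w_N=N^{-1}\sum_{x=1}^Nw_x$ and $\bar\lambda_N=N^{-1}\sum_{x=1}^N\tau_x\lambda$. Since $w_{x+1}-w_x=Le_x$, each $w_x-\bar w_N$ is the image under $L$ of a corrector. Thus, for some corrector $W$,
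$$
(1-\lambda)w_0\equiv\frac1N\sum_{x=1}^N(1-\tau_x\lambda)\,w_x=LW+(1-\bar\lambda_N)\,\bar w_N .
$$
The $w_x$ are orthogonal, so $\langle\bar w_N^2\rangle\le C/N$ for all values of the masses. By (2.6), the last term has squared seminorm at most $C\,\mathbb E(1-\bar\lambda_N)^2$. This tends to zero as $N\to\infty$, and the claim follows.

**Step 4: Summing up.** By (2.15),
$$
w_0=(1-\lambda)w_0-L(\lambda U)+\lambda\Gamma .
$$
Step 3 and (2.17) show that $w_0$ is negligible. Summing (2.3) by parts, with $w_1=w_{n+1}=0$, we find
$$
\sup_{0\le t\le t_0}\Big|\sum_xf(x/n)\big(e_x(nt)-e_x(0)\big)\Big|\le I_n(w,f')+\frac Cn\int_0^{t_0}\sum_x|w_x(nt')|\,dt' . \tag{2.18}
$$
The last term is bounded in $L^2(\mu_n)$, and Proposition 2.4 concludes the proof. ∎

*Proof of Theorem 2.1 (iii) and of (1.2).* At time zero, the pairs $(r_x,p_x/\sqrt{m_x})$ with $x<n$ are i.i.d. By (2.2), Lindeberg's theorem applies and gives the convergence to white noises with the stated variances. These are independent, because the cross covariances vanish by symmetry.

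Parts (i) and (ii) extend the convergence to several times, for the following test functions: sine polynomials for $r$, cosine polynomials for $p$, and $C^2$ functions for $\tilde e$. Each class is dense in $L^2(0,1)$. By stationarity and (2.2), the variance of a field tested against a continuous $f$ has upper limit at most $C\int f^2$, at any time. The limiting fields satisfy the same bound. This proves (iii).

For (1.2), apply the same $L^2$ approximation to the stretch field, with the expansion $1=\sum_{k\text{ odd}}\frac4{\pi k}\sin(\pi ky)$, and use (i). ∎

## 3 Non-equilibrium case

### 3.1 Model and results

The dynamics is unchanged. Let $a_n\to0$ with $a_n\sqrt n\to\infty$. The initial law $\nu_n$ may depend on the masses, and we write $\mathsf E_n$ for the corresponding expectation.

**Assumptions on $\nu_n$.**

1. *Entropy bound.* The relative entropy satisfies $\mathrm{Ent}(\nu_n|\mu_n)\le K_0\,a_n^2\,n$, for some constant $K_0$.
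2. *Initial profiles.* For each field $z=r,p,\tilde e$ under consideration, there is a profile $\mathfrak z(\cdot,0)\in L^2(0,1)$ such that the following holds at $t=0$, for all $f\in C^0([0,1])$:
$$
\mathsf E_n\Big|\frac1{a_nn}\sum_{x=1}^nf(x/n)\,z_x(nt)-\int_0^1f(y)\,\mathfrak z(y,t)\,dy\Big|\to0 . \tag{3.1}
$$

For the energy we also need the current to be dominated by the energy. This is the case if
$$
|\nabla V(r)|^2\le C\,(1+V(r)), \tag{3.2}
$$
which holds for instance when $V$ has bounded second derivatives.

**Theorem 3.1.** *For almost every realization of the masses, the following holds for all $(a_n)$ and $(\nu_n)$ as above, with $\mathfrak z(y,t)$ given by the solution of (1.1).*

*(i) Under (I), the limit (3.1) holds for $z=r$ and $z=p$, at every $t\ge0$.*

*(ii) Under (M) and (3.2), it holds for $z=\tilde e$, at every $t\ge0$.*

As an example, take continuous functions $b^r,b^p:[0,1]\to\mathbb R^d$ and $b^e:[0,1]\to\mathbb R$. For large $n$, define the locally Gibbs state by
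$$
\frac{d\nu_n}{d\mu_n}\propto\exp\Big(a_n\sum_{x=1}^n\big(b^r(x/n)\cdot r_x+b^p(x/n)\cdot p_x+b^e(x/n)\,e_x\big)\Big). \tag{3.3}
$$

**Proposition 3.2.** *Under (I), the state (3.3) almost surely satisfies Assumptions 1 and 2, with initial profiles $s\,b^r$, $\bar mT\,b^p$ and $\vartheta\,b^e$.*

### 3.2 Evolution of $r$, $p$ and $e$

We use the entropy inequality [13, Appendix 1], namely $\int X\,d\nu\le\mathrm{Ent}(\nu|\mu)+\log\int e^X\,d\mu$. Since $\mu_n$ is invariant, it gives, for every real function $X$, every time $t$ and every $\theta>0$,
$$
\mathsf E_n|X(t)|\le\frac1\theta\Big(K_0a_n^2n+\log2+\max_\pm\log\langle e^{\pm\theta X}\rangle\Big). \tag{3.4}
$$
Taking $\theta=\beta/2$, we get for large $n$
$$
\mathsf E_n\,e_x(t)\le Ca_n^2n,\qquad \mathsf E_nH_n\le Cn . \tag{3.5}
$$

**Lemma 3.3.** *Let $X^{(n)}$ be a sum of at most $n$ real variables that are independent and centered under $\mu_n$. Assume that $\limsup_n n^{-1}\langle(X^{(n)})^2\rangle\le\delta^2$. Assume also that the summands are either all Gaussian, or have a uniformly bounded exponential moment. Then*
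$$
\limsup_{n\to\infty}\;\sup_t\;\frac{\mathsf E_n|X^{(n)}(t)|}{a_nn}\le\sqrt{2K_0}\;\delta .
$$

*Proof.* For small $\theta>0$, a Taylor expansion gives
$$
\log\langle e^{\pm\theta X^{(n)}}\rangle\le\frac{\theta^2}2\langle(X^{(n)})^2\rangle+C\theta^3n .
$$
In the Gaussian case this holds with $C=0$. Take $\theta=Aa_n$ in (3.4). Since $a_n\to0$ and $a_n^2n\to\infty$, the upper limit is at most $K_0/A+A\delta^2/2$. It remains to optimize over $A>0$. ∎

*Proof of Theorem 3.1.* The main point is to show that
$$
\mathsf E_n\,I_n(G,f)=o(a_nn) \tag{3.6}
$$
for $G=u,\sigma$ in case (i), and for $G=w$ in case (ii). These currents are negligible by Section 2. We fix $\varepsilon>0$, take $W$ from Lemma 2.2, and estimate the terms of (2.8). The first of them is bounded, while $a_nn\to\infty$.

**Step 1: The bulk.** Since $W$ has a bounded gradient, (2.1) and $m_x\ge1$ give
$$
|LW|\le C\Big(1+\sum_xe_x\Big),
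$$
with a finite sum. The same bound holds for $\sigma_0$, and for $w_0$ under (3.2). For these two currents, the variables $X_j$ of Lemma 2.3 thus have a uniformly bounded exponential moment. We apply Lemma 3.3 to each component, and separately to even and odd $j$. This gives
$$
\limsup_{n\to\infty}\;\sup_t\;\frac1{a_nn}\,\mathsf E_n\Big|\sum_jX_j(t)\Big|\le C\varepsilon\|f\|_\infty, \tag{3.7}
$$
where $C$ depends only on $K_0$ and $d$.

For $G=u$, write $u_0=u'+u''$ with $u''=u_0\mathbf 1_{\{m_0>A\}}$. Choose $A$ so large that $\|u''\|^2=\mathbb E\langle|u''|^2\rangle<\varepsilon^2$. Since $|u'|\le(1+A)|v_0|$, the previous argument applies to $u'-LW$, whose seminorm is less than $2\varepsilon$. The translates of $u''$ are independent Gaussian vectors, and the Gaussian case of Lemma 3.3 applies to their sum. So (3.7) holds for $u$ as well.

**Step 2: The ends.** By (3.5), the quantities $|\sigma_x|$ and $|v_x|$ have expectation $O(a_n^2n)=o(a_nn)$, uniformly in $x$ and in time. The same holds for $|w_x|$ under (3.2). Moreover $|p_x|\le\sqrt{2m_xe_x}$, so that
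$$
\mathsf E_n|p_x(t)|\le Ca_n\sqrt{m_xn}=o(a_nn),
$$
by (2.2). Hence $\sup_t\mathsf E_n|X^\partial(t)|=o(a_nn)$.

Letting $\varepsilon\to0$ along a sequence, we obtain (3.6). The exceptional set of masses comes from countably many applications of the ergodic theorem. It does not depend on $(a_n)$ or $(\nu_n)$.

**Step 3: Summing up.** The last terms of (2.13) and (2.18) are bounded by $C(1+H_n/n)$, where (3.2) is used for the latter. Their expectations are bounded, by (3.5). Together with (3.6) and Assumption 2, this proves (3.1) for the three dense classes of test functions used in the proof of Theorem 2.1 (iii).

For a continuous $f$, Lemma 3.3 and (2.2) give
$$
\limsup_{n\to\infty}\frac1{a_nn}\,\mathsf E_n\Big|\sum_xf(x/n)\,z_x(nt)\Big|\le C\|f\|_{L^2}.
$$
Since $\mathfrak z(\cdot,t)\in L^2$, the limit (3.1) extends to all continuous $f$ by approximation. ∎

### 3.3 Locally Gibbs state

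*Proof of Proposition 3.2.* Under (3.3), all the variables $r_x$ and $p_x$ are independent. Let $\beta_x=\beta-a_nb^e(x/n)$. The momentum $p_x$ is Gaussian, with mean $a_nm_xb^p(x/n)/\beta_x$ and covariance $(m_x/\beta_x)\,\mathrm{Id}$. The law of $r_x$ is an exponential tilt of its equilibrium law, with parameters $O(a_n)$. By (2.1), its moments depend smoothly on these parameters.

The relative entropy at site $x$ is therefore at most $Ca_n^2m_x$, and Assumption 1 follows from (2.2). Expanding in $a_n$ and using (I), we find for $x<n$
$$
\mathsf E_nr_x=a_ns\,b^r(x/n)+O(a_n^2),\qquad
\mathsf E_np_x=a_nm_xT\,b^p(x/n)+O(a_n^2m_x),
$$
$$
\mathsf E_n\tilde e_x=a_n\vartheta\,b^e(x/n)+O(a_n^2m_x).
$$
At $x=n$ these means are $O(a_nm_n)=o(a_nn)$. All the variances are $O(m_x)$.

By (2.2), the empirical fields in (3.1) at time zero have the announced limits in mean. Their variances are $O(a_n^{-2}n^{-1})$, which tends to zero. This gives Assumption 2. ∎
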